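# The cascade of orthogonal roots and the center of the enveloping algebra of an ad-nilpotent ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak b$ be a Borel subalgebra of a complex simple Lie algebra and let $\mathfrak n$ be its nilradical. Kostant and Joseph proved that $S(\mathfrak n)^{\mathfrak n}$ is a polynomial ring whose generators are indexed by the cascade of orthogonal roots. We determine, in every type, all ideals $\mathfrak m\subset\mathfrak n$ of $\mathfrak b$ for which $S(\mathfrak m)^{\mathfrak m}$, or equivalently the center of $U(\mathfrak m)$, is a polynomial ring. For every $\mathfrak m$ we construct algebraically independent prime invariants that generate the quotient field and belong to a minimal system of generators. The ring is polynomial exactly when these invariants generate it, and this happens exactly when an explicit condition on the roots of $\mathfrak m$ holds. In particular we classify the parabolic subalgebras whose nilradical has a polynomial Poisson center.

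**MSC (2020):** 17B08, 17B30, 17B35, 13A50.

## 0. Introduction

**0.1.** Fix a complex simple Lie algebra $\mathfrak g$ and a Borel subalgebra $\mathfrak b=\mathfrak h+\mathfrak n$, with corresponding group $B=HN$. (The semisimple case follows by taking tensor products.) Let $\Delta_+$ and $\Pi$ be the sets of positive and simple roots, $e_\varphi$ the root vectors, and $\langle\,,\rangle$ the inner product on roots. Write $\varphi\le\psi$ if $\psi-\varphi$ is a sum, possibly empty, of simple roots.

An *ad-nilpotent ideal* is an ideal $\mathfrak m$ of $\mathfrak b$ contained in $\mathfrak n$. It is spanned by the $e_\varphi$ with $\varphi$ in an upper set $\Phi\subset\Delta_+$. The nilradical of any standard parabolic subalgebra is an example. We study
$$Z=S(\mathfrak m)^{\mathfrak m}.$$
Symmetrization is an algebra isomorphism from $Z$ onto the center of $U(\mathfrak m)$ [D2, 4.8.12].

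The main theorem of [K] treats $\mathfrak m=\mathfrak n$. It says that $Z$ is then a polynomial ring, generated by prime weight vectors, one for each root in the cascade $\mathcal B$. We find exactly how far this extends to other $\mathfrak m$.

For $\beta\in\mathcal B$ let $\mathfrak g(\beta)$ be the simple subalgebra whose simple roots form the support of $\beta$. For $\varphi\in\Delta_+$ let $\hat\varphi$ be the smallest $\beta\in\mathcal B$ with $e_\varphi\in\mathfrak g(\beta)$. Put
$$\Sigma=\{\varphi\in\Phi\mid\hat\varphi-\varphi\notin\Phi\}.\tag{0.1}$$
For $\varphi\in\Sigma$ let $\varphi^\sharp$ be the largest $\beta\in\mathcal B$ such that $e_\varphi$ lies in the center of $\mathfrak m\cap\mathfrak g(\beta)$.

A *test pair* is a pair $(\varphi,\alpha)$ with $\varphi\in\Sigma$, $\alpha\in\Pi$ and $\langle\varphi^\sharp,\alpha\rangle<0$. For such an $\alpha$, modify the cascade by setting
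$$\mathcal B_\alpha=\{\hat\alpha-\alpha\}\cup\{\gamma+\alpha\mid\gamma\in\mathcal B,\ \langle\gamma,\alpha\rangle<0\}\cup\{\gamma\in\mathcal B\mid\langle\gamma,\alpha\rangle=0\}.\tag{0.2}$$
Call the test pair *good* if
$$\varphi+\psi\in\mathcal B_\alpha\quad\text{for some }\psi\in\Phi.\tag{0.3}$$

To each $\varphi\in\Sigma$ we attach a homogeneous weight vector $F_\varphi\in Z$ of known weight and degree. For every $\mathfrak g$ and every $\mathfrak m$ we prove the following.

**(a)** The $F_\varphi$ are prime, are algebraically independent, and generate the quotient field of $Z$ (Theorem 3.2).

**(b)** They belong to a minimal system of generators of $Z$ (Corollary 3.4).

**(c)** The main result (Theorem 3.5) is
$$Z\text{ is a polynomial ring}\iff Z=\mathbb C[F_\varphi\mid\varphi\in\Sigma]\iff\text{every test pair is good}.\tag{0.4}$$

For $\mathfrak m=\mathfrak n$ one has $\Sigma=\mathcal B$, every test pair is good, and the $F_\varphi$ are Kostant's generators. In §4 we put (0.4) in closed form for all ideals outside type $E$, and for all parabolic nilradicals.

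**Remark 0.1.** The closest earlier results concern parabolic nilradicals. For these, Joseph [J, Lemma 4.6] showed that $Z$ is finitely generated, and Panyushev [P] showed that it has rational singularities. Polynomiality was known for Joseph's optimal nilradicals, which are the sums of Heisenberg algebras of the cascade, and was known to fail in general; see [J] and [P]. For nilradicals, the stabilizer that we describe by (0.1) is computed in [P]. Ooms [O] gave some necessary and some sufficient conditions for polynomiality for general Lie algebras, and treated the nilradical of type $(1,1,n-2)$ in $\mathfrak{sl}_n$. We know of no earlier classification, even for parabolic nilradicals.

**0.2.** We use the results of [K] and [J] on $S(\mathfrak n)^N$. The idea of adjoining invariants one at a time along a flag of ideals is Dixmier's [D1]. The new ingredients are an explicit general point on each boundary divisor of the open $B$-orbit in $\mathfrak n^*$, and a sharp lower bound for the degree of an invariant that involves a given variable. We do not decide whether $Z$ is always finitely generated when it is not polynomial.

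## 1. The cascade and the roots of an ideal

**1.1.** For $\beta\in\Delta_+$ let $\Pi(\beta)$ be its support, and let $\Delta(\beta)$ and $\mathfrak g(\beta)$ be the root system and simple Lie algebra with this base. The cascade is built recursively. It contains the highest root. If it contains $\beta$, it contains the highest roots of the irreducible components of $\{\varphi\in\Delta(\beta)\mid\langle\varphi,\beta\rangle=0\}$. These are the *children* of $\beta$, and $\beta$ is their *parent*.

For $\beta\in\mathcal B$ put $E(\beta)=\{\varphi\in\Delta(\beta)\mid\langle\varphi,\beta\rangle>0\}$. The following facts are in [K, §1 and Lemma 2.1].

The roots in $\mathcal B$ are strongly orthogonal, and those above a given one form a chain. If $\beta,\gamma\in\mathcal B$ are incomparable, then $\mathfrak g(\beta)$ and $\mathfrak g(\gamma)$ commute. The sets $E(\beta)$ partition $\Delta_+$, with $\varphi\in E(\hat\varphi)$, and the map $\varphi\mapsto\hat\varphi$ preserves order. If $\varphi\in E(\beta)\setminus\{\beta\}$, then $\langle\varphi,\beta^\vee\rangle=1$ and the *twin* $\beta-\varphi$ lies in $E(\beta)$. Conversely,
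$$\varphi,\psi\in\Delta_+,\quad\varphi+\psi=\beta\in\mathcal B\quad\Longrightarrow\quad\varphi,\psi\in E(\beta).\tag{1.1}$$

The Dynkin diagrams show that a cascade root has at most one child that is not simple. Hence
$$\mathcal B\setminus\Pi\text{ is a chain}.\tag{1.2}$$

**1.2.** We next describe the simple roots adjacent to the support of a cascade root.

**Lemma 1.1.** *Let $\beta\in\mathcal B$ and $\alpha\in\Pi$ satisfy $\langle\beta,\alpha\rangle<0$, and put $\theta=\hat\alpha$. Then $\theta>\beta$, and one of the following holds.*

*(i) The root $\alpha$ is long in $\Delta(\theta)$ and is the only simple root in $E(\theta)$.*

*(ii) $\mathfrak g(\theta)$ has type $A_k$ with $k\ge3$. The simple roots in $E(\theta)$ are the two end nodes $\alpha,\alpha^*$, and $\theta=\alpha+\beta+\alpha^*$.*

*(iii) $\mathfrak g(\theta)$ has type $C_k$ with $k\ge2$. The only simple root in $E(\theta)$ is the short root $\alpha$, and $\theta=\beta+2\alpha$.*

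*In cases (ii) and (iii), $\beta$ is the only cascade root having negative inner product with $\alpha$.*

**Proof.** The algebras $\mathfrak g(\theta)$ and $\mathfrak g(\beta)$ do not commute, so $\theta$ and $\beta$ are comparable. Since $\beta$ is dominant in $\Delta(\beta)$, we have $\alpha\notin\Pi(\beta)$. Thus $\theta>\beta$. The rest is read from the extended Dynkin diagram of $\mathfrak g(\theta)$. QED

In cases (i) and (ii) one has $\mathcal B_\alpha=s_\alpha\mathcal B$. In case (iii) the two roots $\theta,\beta$ are replaced by the single root $\theta-\alpha=\beta+\alpha$. In all cases $\mathcal B_\alpha$ is linearly independent, and
$$\theta\notin\mathcal B_\alpha,\qquad\mathcal B_\alpha\setminus\mathcal B\subset E(\theta).\tag{1.3}$$

Let $\omega_\alpha$ be the fundamental weights. For $\beta\in\mathcal B$ define
$$A(\beta)=\{\hat\alpha\mid\alpha\in\Pi,\ \langle\beta,\alpha\rangle<0\},\qquad\mu_\beta=\sum_{\alpha\in\Pi\cap E(\beta)}\langle\beta,\alpha^\vee\rangle\,\omega_\alpha.$$
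If $\beta$ has a parent, the parent lies in $A(\beta)$. Expanding $\beta$ in fundamental weights and using Lemma 1.1 gives
$$\mu_\beta=\beta+\sum_{\theta\in A(\beta)}\mu_\theta.\tag{1.4}$$
So the $\mu_\beta$ form a basis of the lattice $\mathbb Z\mathcal B$. They involve disjoint sets of fundamental weights. Therefore the dominant elements of $\mathbb Z\mathcal B$ are exactly their nonnegative integral combinations.

**1.3.** Fix an ad-nilpotent ideal $\mathfrak m$ with root set $\Phi$, and put $\mathfrak m(\beta)=\mathfrak m\cap\mathfrak g(\beta)$. The first part of the next lemma shows that $\varphi^\sharp$ is well defined.

**Lemma 1.2.** *A root $\varphi\in\Phi$ lies in $\Sigma$ if and only if $e_\varphi$ is central in $\mathfrak m(\hat\varphi)$. If $\psi,\varphi\in\Sigma$ and $\psi\le\varphi$, then $\psi^\sharp\le\varphi^\sharp$.*

**Proof.** If the twin of $\varphi$ lies in $\Phi$, then $e_\varphi$ is not central in $\mathfrak m(\hat\varphi)$. Conversely, suppose $\chi\in\Phi\cap\Delta(\hat\varphi)$ and $\varphi+\chi$ is a root. Then $\varphi+\chi\le\hat\varphi$. Hence the twin of $\varphi$ is at least $\chi$ and lies in $\Phi$.

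For the second statement, $\psi^\sharp$ and $\hat\varphi$ are comparable because both are at least $\hat\psi$. If $\psi^\sharp\le\hat\varphi$ we are done. Otherwise $\varphi\in\Delta(\psi^\sharp)$. The center of $\mathfrak m(\psi^\sharp)$ is stable under $\mathfrak b\cap\mathfrak g(\psi^\sharp)$ and contains $e_\psi$, so it contains $e_\varphi$. QED

**Lemma 1.3.** *A test pair $(\beta,\alpha)$ with $\beta^\sharp=\beta$ is good.*

**Proof.** Put $\theta=\hat\alpha$. Since $\theta>\beta^\sharp$, there is $\chi\in\Phi\cap\Delta(\theta)$ such that $\beta+\chi$ is a root. By strong orthogonality $\beta+\chi\ne\theta$. Hence $\beta+\chi\le\theta-\alpha'$ for some simple root $\alpha'\in E(\theta)$.

By Lemma 1.1, $\langle\beta,\alpha'\rangle<0$ and $\theta-\alpha'\in\mathcal B_\alpha$. The twin $\psi=\theta-\alpha'-\beta$ of $\beta+\alpha'$ is at least $\chi$. So $\psi\in\Phi$ and $\beta+\psi\in\mathcal B_\alpha$. QED

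**Lemma 1.4.** *If $(\varphi,\alpha)$ is a good test pair, then $\psi$ in (0.3) can be chosen so that $\varphi$ is the only positive root $\chi$ with $\chi+\psi\in\mathcal B_\alpha$.*

**Proof.** Apply Lemma 1.1 with $\beta=\varphi^\sharp$, and take any $\psi$ as in (0.3). Since $\varphi\in\Sigma$, (1.1) shows that $\varphi+\psi\notin\mathcal B$. By (1.3), $\varphi+\psi\in E(\theta)\setminus\{\theta\}$. As $\varphi\perp\theta$, also $\psi\in E(\theta)\setminus\{\theta\}$.

Suppose $\chi\in\Delta_+$ and $\chi+\psi\in\mathcal B_\alpha$. By (1.1) and (1.3), $\chi+\psi\in\mathcal B_\alpha\setminus\mathcal B$. Hence $\chi\perp\theta$, and in particular $\chi\ne\alpha$. In case (iii) the set $\mathcal B_\alpha\setminus\mathcal B$ has one element, so $\chi=\varphi$.

In cases (i) and (ii), assume first that $\psi\ne\alpha$. Then $s_\alpha\chi$ and $s_\alpha\psi$ are positive roots with sum in $\mathcal B$. They are twins, so $\chi$ is unique.

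Now let $\psi=\alpha$. Since $\alpha$ is long in $\Delta(\theta)$, we get $\langle\chi,\alpha^\vee\rangle=-1$ and $\chi=s_\alpha(\chi+\alpha)\in\mathcal B$. In case (ii) this forces $\chi=\beta$, so $\chi$ is unique.

In case (i), replace $\psi=\alpha$ by the twin $\theta-\alpha-\varphi$ of $\varphi+\alpha$. Every root of $E(\theta)$ is at least $\alpha$, so this root lies in $\Phi$ and satisfies (0.3). It is orthogonal to $\alpha$, so the argument for $\psi\neq\alpha$ applies. QED

## 2. The coadjoint action

**2.1.** Regard $S(\mathfrak n)$ as the ring of polynomial functions on $\mathfrak n^*$. Let $e_\varphi^*$ be the dual basis. The *support* of $x\in\mathfrak n^*$ is the set of $\varphi$ with $x(e_\varphi)\ne0$.

Write $\partial_\varphi=\partial/\partial e_\varphi$, and say that $\varphi$ *occurs* in $P\in S(\mathfrak n)$ if $\partial_\varphi P\ne0$. The differential of $P$ at $x$ is $dP(x)=\sum_\varphi\partial_\varphi P(x)\,e_\varphi$. For $b\in B$ and $y\in\mathfrak n$,
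$$d(bP)(bx)=b\cdot dP(x),\qquad(y\cdot P)(x)=x([y,dP(x)]).\tag{2.1}$$
In particular, if $P\in Z$, then $dP(x)$ lies in
$$\mathfrak m_x=\{v\in\mathfrak m\mid x([\mathfrak m,v])=0\}.$$

Put $f=\sum_{\beta\in\mathcal B}e_\beta^*$. By (1.1),
$$\mathfrak m_f=\operatorname{span}\{e_\varphi\mid\varphi\in\Sigma\}.\tag{2.2}$$

We use the following known theorem; see [K, Theorems 2.8, 3.5, 3.6 and Remark 0.2] and [J].

**Theorem 2.1** (Kostant, Joseph). *The orbit $X=Bf$ is affine and open in $\mathfrak n^*$. The weights of $S(\mathfrak n)^N$ are the dominant elements of $\mathbb Z\mathcal B$, each with multiplicity one. This ring is freely generated by its prime weight vectors.*

By §1.2, the prime weight vectors have the weights $\mu_\beta$. Denote them by $\xi_\beta$, normalized by $\xi_\beta(f)=1$. They are homogeneous; let $d_\beta=\deg\xi_\beta$.

Since $X$ is affine, its complement is a union of $B$-stable hypersurfaces. Thus $X$ is the set where no $\xi_\beta$ vanishes.

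If $\mu_\beta=\sum_{\gamma\in\mathcal B}c_\gamma\gamma$, then comparison of weights gives
$$\xi_\beta\Big(\sum_{\gamma\in\mathcal B}t_\gamma e_\gamma^*\Big)=\prod_{\gamma\in\mathcal B}t_\gamma^{c_\gamma}.\tag{2.3}$$
By (1.4), $c_\beta=1$, and $c_\gamma=0$ unless $\gamma\ge\beta$.

**Lemma 2.2.** *Let $P\in S(\mathfrak n)$ and $\psi\in\Delta_+$ satisfy $e_\psi\cdot P=0$. If $\varphi$ is the only positive root for which $\varphi+\psi$ lies in the support of $x$, then $\partial_\varphi P(x)=0$.*

**Proof.** By (2.1), $(e_\psi\cdot P)(x)$ is a nonzero multiple of $\partial_\varphi P(x)$. QED

**Lemma 2.3.** *Let $V\subset S(\mathfrak n)$ be a $B$-stable subspace.*

*(1) If $\mathfrak a$ is an ad-nilpotent ideal and $dP(f)\in\mathfrak a$ for all $P\in V$, then $V\subset S(\mathfrak a)$.*

*(2) Suppose $V\subset Z$ and no root less than $\varphi$ occurs in any element of $V$. Then $\partial_\varphi V$ is a $B$-stable subspace of $Z$. It is zero unless $\varphi\in\Sigma$.*

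**Proof.** In (1), formula (2.1) gives $dP(x)\in\mathfrak a$ for all $x\in X$, and hence for all $x$.

In (2), the commutator of $\partial_\varphi$ with the action of $e_\psi$ is a multiple of $\partial_{\varphi-\psi}$, and is zero if $\varphi-\psi\notin\Delta_+$. So $\partial_\varphi$ is $\mathfrak n$-equivariant on $V$. It also sends weight vectors to weight vectors. This proves the first assertion. If $\varphi\notin\Sigma$, then $\partial_\varphi V$ vanishes at $f$ by (2.2), and hence on $X$. QED

Put $\delta_\beta=\prod_{\theta\in A(\beta)}\xi_\theta$. This polynomial has no repeated prime factor.

**Proposition 2.4.** *Only roots $\ge\beta$ occur in $\xi_\beta$, and $\partial_\beta\xi_\beta=\delta_\beta$. In particular*
$$d_\beta=1+\sum_{\theta\in A(\beta)}d_\theta,\tag{2.4}$$
*and $d_\beta>d_\gamma$ whenever $\beta<\gamma$.*

**Proof.** By (2.3), $d\xi_\beta(f)$ lies in the ideal generated by $e_\beta$. Lemma 2.3(1) gives the first assertion.

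By Lemma 2.3(2), applied with $\mathfrak m=\mathfrak n$, the polynomial $\partial_\beta\xi_\beta$ is $N$-invariant. It has weight $\mu_\beta-\beta$ and value $1$ at $f$. By (1.4) it equals $\delta_\beta$. The last assertion follows because $A(\beta)$ contains the parent of $\beta$. QED

**2.2.** Let $\beta,\alpha,\theta$ be as in Lemma 1.1. Let $\mathfrak n_\alpha$ be the ideal spanned by the $e_\varphi$ with $\varphi\in\Delta_+\setminus\{\alpha\}$. Since $\alpha\notin\mathcal B$, Proposition 2.4 shows that every $\xi_\gamma$ lies in $S(\mathfrak n_\alpha)$. Put
$$f_\alpha=\sum_{\gamma\in\mathcal B_\alpha}e_\gamma^*.$$
The elements of $\mathcal B_\alpha$ that are $\ge\theta$ are the cascade roots greater than $\theta$. So Proposition 2.4 and (2.3) give
$$\xi_\theta(f_\alpha+u\,e_\theta^*)=u\qquad(u\in\mathbb C).\tag{2.5}$$

**Theorem 2.5.** *The $B$-orbit of $f_\alpha$ in $\mathfrak n_\alpha^*$ is dense in the hypersurface $\xi_\theta=0$. Consequently $\xi_\gamma(f_\alpha)\ne0$ for $\gamma\ne\theta$.*

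**Proof.** The hypersurface is irreducible and contains the orbit, by (2.5). It is enough to show that $\mathfrak bf_\alpha$ has codimension at most one in $\mathfrak n_\alpha^*$.

In cases (i) and (ii), a representative of $s_\alpha$ normalizes $\mathfrak n_\alpha$ and $\mathfrak h$, and carries $f$ into $Hf_\alpha$. Since $\mathfrak bf=\mathfrak n_\alpha^*$, the space $(\mathfrak h+\mathfrak n_\alpha)f$ has codimension at most one. Hence so does $(\mathfrak h+\mathfrak n_\alpha)f_\alpha$.

In case (iii) write $\theta=2\varepsilon_1$ and $\beta=2\varepsilon_2$. The new root is $\varepsilon_1+\varepsilon_2$. Its decompositions into two positive roots are
$$(\varepsilon_1\pm\varepsilon_j)+(\varepsilon_2\mp\varepsilon_j)\quad(j\ge3),\qquad\alpha+\beta.$$
Together with the twins in the sets $E(\gamma)$, $\gamma\ne\theta,\beta$, these pair off all positive roots outside $\mathcal B_\alpha\cup\{\theta\}$. So $\mathfrak nf_\alpha$ contains $e_\varphi^*$ for each such root $\varphi$. Finally, $\mathfrak hf_\alpha$ contains $e_\gamma^*$ for every $\gamma\in\mathcal B_\alpha$. QED

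**Remark 2.6.** If $(\varphi,\alpha)$ is a test pair, then $Z\subset S(\mathfrak n_\alpha)$. Indeed $\hat\alpha-\alpha\ge\varphi^\sharp$, so $\alpha\notin\Sigma$, and Lemma 2.3(2) gives $\partial_\alpha Z=0$. If the pair is good, Lemmas 1.4 and 2.2 also give
$$\partial_\varphi P(f_\alpha)=0\quad\text{for all }P\in Z.\tag{2.6}$$

## 3. The structure of $S(\mathfrak m)^{\mathfrak m}$

**3.1.** Let $\beta\in\mathcal B$. Let $\mathfrak q_\beta$ be the span of the $e_\psi$, $\psi\in\Delta_+$, with $\hat\psi>\beta$. It is an ad-nilpotent ideal normalized by $\mathfrak g(\beta)$.

For a cascade root $\gamma>\beta$, the polynomial $\xi_\gamma$ lies in $S(\mathfrak q_\beta)$. It is a highest weight vector of weight zero for $\mathfrak g(\beta)$, so it is $\mathfrak g(\beta)$-invariant. The same is then true of $\delta_\beta$.

By Proposition 2.4, $\xi_\beta-\delta_\beta e_\beta\in S(\mathfrak q_\beta)$. This element is either zero or a highest weight vector of weight $\beta$ for $\mathfrak g(\beta)$. It is therefore the image of $e_\beta$ under a $\mathfrak g(\beta)$-module map $c:\mathfrak g(\beta)\to S(\mathfrak q_\beta)$. Define a $\mathfrak g(\beta)$-module map
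$$\eta_\beta:\mathfrak g(\beta)\to S(\mathfrak g),\qquad\eta_\beta(y)=\delta_\beta\,y+c(y).\tag{3.1}$$
Then $\eta_\beta(e_\beta)=\xi_\beta$.

**Proposition 3.1.** *The image of $\eta_\beta$ is annihilated by $e_\psi$ for every $\psi\in\Delta_+\setminus\Delta(\beta)$. If $\varphi\in\Delta_+\cap\Delta(\beta)$, only roots $\ge\varphi$ occur in $\eta_\beta(e_\varphi)$.*

**Proof.** The span of these $e_\psi$ is normalized by $\mathfrak g(\beta)$ and annihilates $\xi_\beta$. Hence it annihilates $U(\mathfrak g(\beta))\xi_\beta$, which is the image of $\eta_\beta$.

Let $\mathfrak a$ be the ideal of $\mathfrak b$ generated by $e_\varphi$. By the first assertion, $\eta_\beta(\mathfrak a\cap\mathfrak g(\beta))$ is $B$-stable.

For $y\in\mathfrak a\cap\mathfrak g(\beta)$, formula (3.1) gives $d\eta_\beta(y)(f)=y+v$ with $v\in\mathfrak q_\beta$. Suppose $\gamma>\beta$ and $\chi\in E(\gamma)\setminus\{\gamma\}$. Lemma 2.2, applied with $\psi$ the twin of $\chi$, shows that $v$ has no $e_\chi$-component. Thus $v$ is a combination of the $e_\gamma$ with $\gamma\in\mathcal B$ and $\gamma>\beta$, and these lie in $\mathfrak a$. Now apply Lemma 2.3(1). QED

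For $\varphi\in\Sigma$ define
$$F_\varphi=\eta_{\varphi^\sharp}(e_\varphi).\tag{3.2}$$

Number the roots of $\Phi$ as $\varphi_1,\varphi_2,\dots$ in order of nonincreasing height. Let $\mathfrak a_k$ be the ideal spanned by $e_{\varphi_1},\dots,e_{\varphi_k}$, and put
$$Z_k=Z\cap S(\mathfrak a_k),\qquad\Sigma_k=\Sigma\cap\{\varphi_1,\dots,\varphi_k\}.$$
By Lemma 2.3(2), $\partial_{\varphi_k}Z_k$ is a $B$-stable subspace of $Z_k$, and
$$Z_k=Z_{k-1}\quad\text{if }\varphi_k\notin\Sigma.\tag{3.3}$$

**Theorem 3.2.** *Let $\varphi\in\Sigma$ and $\beta=\varphi^\sharp$. Then $F_\varphi$ lies in $Z$ and is a prime polynomial. It is homogeneous of degree $d_\beta$, it has weight $\mu_\beta-\beta+\varphi$, and $\partial_\varphi F_\varphi=\delta_\beta$. The $F_\varphi$, $\varphi\in\Sigma$, are algebraically independent and generate the quotient field of $Z$.*

**Proof.** Since $e_\varphi$ is central in $\mathfrak m(\beta)$, Proposition 3.1 shows that $F_\varphi\in Z$. The degree, weight and derivative are read from (3.1).

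The polynomial $F_\varphi$ has degree one in $e_\varphi$. If it were reducible, it would be divisible by a prime factor $\xi_\theta$ of $\delta_\beta$. The $y\in\mathfrak g(\beta)$ for which $\xi_\theta$ divides $\eta_\beta(y)$ would then form a nonzero ideal of $\mathfrak g(\beta)$. So $\xi_\theta$ would divide $\xi_\beta$, which is impossible.

If $\varphi=\varphi_k$, then $F_\varphi\in Z_k$ involves $e_\varphi$, while the earlier $F_\psi$ do not. This gives algebraic independence.

Finally, $\delta_\beta\in Z_{k-1}$. Let $P\in Z_k$ have degree $n\ge1$ in $e_\varphi$. Its leading coefficient $a=\partial_\varphi^nP/n!$ lies in $Z_{k-1}$, and $\delta_\beta^nP-aF_\varphi^n\in Z_k$ has smaller degree in $e_\varphi$. By (3.3) and induction on $k$ and $n$, $Z_k$ lies in the field generated by the $F_\psi$, $\psi\in\Sigma_k$. QED

**3.2.** The next theorem says that $F_\varphi$ has the least possible degree among the invariants that involve $e_\varphi$.

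**Theorem 3.3.** *If $\varphi\in\Sigma$ occurs in a homogeneous $P\in Z$, then $\deg P\ge d_{\varphi^\sharp}$.*

**Proof.** Take a counterexample of least degree $d$, and let $V$ be the component of $Z$ of degree $d$. Replace $\varphi$ by a root $\le\varphi$ that is minimal among those occurring in $V$. The new root lies in $\Sigma$ by Lemma 2.3(2). By Lemma 1.2 and Proposition 2.4 we still have $d<d_\beta$, where $\beta=\varphi^\sharp$.

The space $\partial_\varphi V$ is nonzero and $B$-stable, so it contains an $N$-invariant weight vector. Thus we may choose $P\in V$ with
$$\partial_\varphi P=\xi=\prod_{\gamma\in\mathcal B}\xi_\gamma^{k_\gamma}.$$
We shall prove that $k_\theta>0$ for every $\theta\in A(\beta)$. By (2.4) this gives $d\ge d_\beta$, a contradiction.

Fix $\alpha\in\Pi$ with $\langle\beta,\alpha\rangle<0$, and put $\theta=\hat\alpha$. If $(\varphi,\alpha)$ is good, then $\xi(f_\alpha)=0$ by (2.6), and Theorem 2.5 gives $k_\theta>0$. Assume from now on that the pair is not good. By Lemma 1.3, $\varphi\ne\beta$, so $\beta$ is not simple.

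We first show that $k_\gamma=0$ unless $\gamma>\beta$. If $\gamma\le\beta$, this holds because $d_\gamma\ge d_\beta>d$. If $\gamma$ is simple and $k_\gamma>0$, then $\partial_\gamma P\in Z$ by Lemma 2.3(2), and $\partial_\varphi\partial_\gamma P=\partial_\gamma\xi\ne0$. This contradicts the minimality of $d$. By (1.2), the remaining $\gamma$ are greater than $\beta$.

It now suffices to find $x\in\mathfrak n^*$ such that
$$\xi(x)=0,\qquad\xi_\gamma(x)\ne0\quad\text{for all }\gamma>\beta,\ \gamma\ne\theta.\tag{3.4}$$

*Case 1: $\theta$ is the parent of $\beta$.* By the definition of $\varphi^\sharp$, there is $\psi\in\Phi\cap\Delta(\theta)$ such that $\varphi+\psi$ is a root. Take
$$x=e_{\varphi+\psi}^*+\sum_{\gamma\in\mathcal B,\ \gamma>\theta}e_\gamma^*.$$
Then $\xi(x)=0$ by (1.1) and Lemma 2.2. For $\gamma>\theta$ we have $\xi_\gamma(x)=1$ by Proposition 2.4 and (2.3).

*Case 2: $\theta$ is not the parent of $\beta$.* If $\mathfrak g(\theta)$ is classical or of type $G_2$, every cascade root having negative inner product with $\alpha$ is simple or is a child of $\theta$. So $\mathfrak g(\theta)$ has type $F_4$, $E_6$, $E_7$ or $E_8$. In these types there are three such roots, $\gamma_1>\gamma_2>\gamma_3$. All are long, $\gamma_1$ is the child of $\theta$, and $\gamma_2$ is a child of $\gamma_1$. In Bourbaki's numbering they are as follows.

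| $\mathfrak g(\theta)$ | $\alpha$ | $\mathfrak g(\gamma_1)$ | $\mathfrak g(\gamma_2)$ | $\gamma_3$ |
|---|---|---|---|---|
| $F_4$ | $\alpha_1$ | $C_3$ | $B_2$ | $\alpha_2$ |
| $E_6$ | $\alpha_2$ | $A_5$ | $A_3$ | $\alpha_4$ |
| $E_7$ | $\alpha_1$ | $D_6$ | $D_4$ | $\alpha_3$ |
| $E_8$ | $\alpha_8$ | $E_7$ | $D_6$ | $\alpha_7$ |

In each row
$$\theta=2\alpha+\gamma_1+\gamma_2+\gamma_3.\tag{3.5}$$
Our assumptions force $\beta=\gamma_2$.

The root $\varphi$ is long. Otherwise the type is $F_4$ and $\varphi$ is $\alpha_3$ or $\alpha_2+\alpha_3$. The first is not in $\Sigma$, since its twin is larger. For the second, $\theta-\alpha-\varphi=\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ is a root larger than $\varphi$, so the pair would be good.

Choose $w$ in the Weyl group of $\mathfrak g(\beta)$ with $w\beta=\varphi$. Replacing $w$ by $ws_{\gamma_3}$ if necessary, we may assume $w\gamma_3>0$. Put
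$$x_0=e_{\theta-\alpha}^*+e_{\gamma_1+\alpha}^*+\sum_{\gamma\in\mathcal B,\ \gamma>\theta}e_\gamma^*\ \in\mathfrak q_\beta^*.$$
Let $x$ be the image of $x_0$ under a representative of $w$ in the group of $\mathfrak g(\beta)$, extended by zero on the other root vectors.

No root in the support of $f_\alpha-x_0$ is $\ge\gamma_1$. So for $\gamma>\beta$, Proposition 2.4 and the $\mathfrak g(\beta)$-invariance of $\xi_\gamma$ give
$$\xi_\gamma(x)=\xi_\gamma(x_0)=\xi_\gamma(f_\alpha).$$
By Theorem 2.5 this is nonzero for $\gamma\ne\theta$.

Now consider the root
$$\psi=w(\theta-\alpha-\beta)=\gamma_1+w(\alpha+\gamma_3),$$
where we have used (3.5). It lies in $E(\theta)$. The root $w(\alpha+\gamma_3)$ is positive because it involves $\alpha$. Hence $\psi>\gamma_1$, and so $\psi\in\Phi$. Moreover
$$w(\theta-\alpha)-\psi=\varphi,\qquad w(\gamma_1+\alpha)-\psi=-w\gamma_3<0.$$
By (1.1), $\gamma-\psi\notin\Delta_+$ for cascade roots $\gamma>\theta$. Lemma 2.2 therefore gives $\xi(x)=0$. This proves (3.4). QED

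Let $Z_+$ be the ideal of elements of $Z$ without constant term.

**Corollary 3.4.** *The $F_\varphi$, $\varphi\in\Sigma$, are linearly independent modulo $Z_+^2$.*

**Proof.** Take a nontrivial linear combination of the $F_\varphi$ of a fixed degree $d$. Choose $\varphi$ minimal among the roots whose coefficient is nonzero. By Proposition 3.1, $\varphi$ occurs in the combination. By Theorem 3.3, it occurs in no element of $Z$ of degree less than $d$. Hence it occurs in no element of $Z_+^2$ of degree $d$. QED

**3.3.** We can now prove the main result.

**Theorem 3.5.** *For any ad-nilpotent ideal $\mathfrak m$ the following are equivalent.*

*(1) $S(\mathfrak m)^{\mathfrak m}$ is a polynomial ring.*

*(2) $S(\mathfrak m)^{\mathfrak m}=\mathbb C[F_\varphi\mid\varphi\in\Sigma]$.*

*(3) Every test pair is good.*

**Proof.** Put $r=\operatorname{card}\Sigma$. Theorem 3.2 shows that (2) implies (1).

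*(1) implies (2).* The polynomial ring $Z$ has transcendence degree $r$, so $\dim Z_+/Z_+^2=r$. By Corollary 3.4 the $F_\varphi$ give a basis of this space. Since $Z$ is graded, they generate it.

*(3) implies (2).* By (3.3) it suffices to prove $Z_k=Z_{k-1}[F_\varphi]$ when $\varphi=\varphi_k\in\Sigma$. Put $\beta=\varphi^\sharp$.

For each test pair $(\varphi,\alpha)$, the $B$-stable space $\partial_\varphi Z_k$ lies in $S(\mathfrak n_\alpha)$ and vanishes at $f_\alpha$, by Remark 2.6. By Theorem 2.5 its elements are divisible by $\xi_{\hat\alpha}$. They are therefore divisible by $\delta_\beta$, and $\delta_\beta^{-1}\partial_\varphi$ maps $Z_k$ into itself.

Let $P\in Z_k$ have degree $n\ge1$ in $e_\varphi$. Then
$$a=\frac1{n!}(\delta_\beta^{-1}\partial_\varphi)^nP$$
lies in $Z_{k-1}$, and $P-aF_\varphi^n$ has smaller degree in $e_\varphi$. Induction on $n$ proves the claim.

*(2) implies (3).* Let $(\varphi,\alpha)$ be a test pair, with $\varphi=\varphi_k$ and $\theta=\hat\alpha$. We first show that
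$$\text{the }dF_\psi(f_\alpha),\ \psi\in\Sigma,\text{ are linearly independent}.\tag{3.6}$$
Independence of the differentials of basic invariants in codimension one is a standard principle (compare [JS]). We include the short argument.

Let $\pi:\mathfrak n_\alpha^*\to\mathbb C^r$ have components $F_\psi$. Since $\xi_\theta\in Z$ is prime, $\xi_\theta=p\circ\pi$ for an irreducible polynomial $p$. Since $Z\cap\xi_\theta S(\mathfrak n_\alpha)=\xi_\theta Z$, the map $\pi$ sends $\{\xi_\theta=0\}$ dominantly to $\{p=0\}$.

At a general point of the first hypersurface, the image of $d\pi$ thus contains $\ker dp$. It is not contained in $\ker dp$, because $d\xi_\theta\ne0$ there. So $d\pi$ is surjective at such a point. The set of $x$ for which $\{dP(x)\mid P\in Z\}$ has dimension $r$ is open and $B$-stable. By Theorem 2.5 it contains $f_\alpha$. This proves (3.6).

Put $x_u=f_\alpha+ue_\theta^*$. By (2.5) and Theorem 2.5, $x_u\in X$ for small $u\ne0$. For such $u$, the space $\mathfrak m_{x_u}\cap\mathfrak a_k$ is $B$-conjugate to $\mathfrak m_f\cap\mathfrak a_k$, so it has dimension $\operatorname{card}\Sigma_k$. By (3.6) it has the basis $dF_\psi(x_u)$, $\psi\in\Sigma_k$.

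Suppose the pair is not good. Since $\theta-\varphi\notin\Delta_+$ by (1.1), no $\chi\in\Phi$ has $\varphi+\chi$ in the support of $x_u$. So $e_\varphi\in\mathfrak m_{x_u}\cap\mathfrak a_k$, and
$$e_\varphi\wedge\bigwedge_{\psi\in\Sigma_k}dF_\psi(x_u)=0.$$
Let $u\to0$. By (3.6), $e_\varphi$ is a linear combination of the $dF_\psi(f_\alpha)$, $\psi\in\Sigma_k$.

But none of these has an $e_\varphi$-component. For $\psi\in\Sigma_{k-1}$ we have $\partial_\varphi F_\psi=0$. For $\psi=\varphi$, the polynomial $\partial_\varphi F_\varphi=\delta_{\varphi^\sharp}$ is divisible by $\xi_\theta$ and so vanishes at $f_\alpha$. This is a contradiction. QED

## 4. The ideals with polynomial center

**4.1.** Use the standard coordinates $\varepsilon_i$ for the classical root systems. For $\mathfrak{so}_{2n+1}$ put $\varepsilon_{n+1}=0$, and for $\mathfrak{so}_{2n}$ put $\varepsilon_{n+1}=-\varepsilon_n$. Let
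$$p(j)=\operatorname{card}\{k\le n\mid\varepsilon_k-\varepsilon_j\in\Phi\}.$$
The indices counted are $1,\dots,p(j)$. For $\mathfrak{sl}_n$ also write
$$[i,j]=\varepsilon_i-\varepsilon_{n+1-j},\qquad q(j)=\operatorname{card}\{k\mid\varepsilon_{n+1-j}-\varepsilon_k\in\Phi\}.$$

**Theorem 4.1.** *For classical $\mathfrak g$, the ring $Z$ fails to be polynomial exactly when $\Phi$ contains a root of the following kind.*

- *For $\mathfrak{sl}_n$: a root $[i,j]$ with $p(i)\le j-2$, $q(j)\le i-2$ and $p(i)+q(j)>0$.*
- *For $\mathfrak{sp}_{2n}$: a root $\varepsilon_i+\varepsilon_j$ with $i\le j$ and $1\le p(j)\le i-2$.*
- *For $\mathfrak{so}_{2n+1}$, $n\ge3$, and $\mathfrak{so}_{2n}$, $n\ge4$: a root $\varepsilon_i+\varepsilon_j$ with $i<j\le n+1$ and $1\le p(j)\le i-3$.*

**Proof.** *Type $A$.* The cascade consists of the roots $\beta_t=[t,t]$. For $\varphi=[i,j]\in\Phi$ put $t=\max(p(i),q(j))$. By Lemma 1.2, $\varphi\in\Sigma$ exactly when $t<\min(i,j)$, and then $\varphi^\sharp=\beta_{t+1}$.

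Test pairs arise when $t\ge1$. For them $\mathcal B_\alpha\setminus\mathcal B=\{[t,t+1],[t+1,t]\}$. They are good exactly when $j=p(i)+1$ or $i=q(j)+1$.

*Type $C$.* Here $\beta_t=2\varepsilon_t$. No root $\varepsilon_i-\varepsilon_j$ lies in $\Sigma$, because its twin is larger. For $\varphi=\varepsilon_i+\varepsilon_j\in\Phi$ with $i\le j$, put $t=p(j)$. Then $\varphi\in\Sigma$ exactly when $t<i$, and $\varphi^\sharp=\beta_{t+1}$.

For $t\ge1$ we have $\mathcal B_\alpha\setminus\mathcal B=\{\varepsilon_t+\varepsilon_{t+1}\}$. The pair is good exactly when $i=t+1$.

*Types $B$ and $D$.* The cascade consists of the roots $\beta_t=\varepsilon_{2t-1}+\varepsilon_{2t}$ and $\varepsilon_{2t-1}-\varepsilon_{2t}$. If $\varphi^\sharp=\beta_{t+1}$ with $t\ge1$, then $\alpha=\varepsilon_{2t}-\varepsilon_{2t+1}$ and
$$\mathcal B_\alpha\setminus\mathcal B=\{\varepsilon_{2t-1}\pm\varepsilon_{2t+1},\ \varepsilon_{2t}\pm\varepsilon_{2t+2}\}.$$

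Let $\varphi=\varepsilon_i+\varepsilon_j\in\Phi$ with $i<j\le n+1$. In type $D$ the diagram symmetry lets us assume $j\le n$. Let $p'$ be the largest integer $\le p(j)$ other than $i$, and put $t=\lceil p'/2\rceil$. Then $\varphi\in\Sigma$ exactly when $2t<i$, and $\varphi^\sharp=\beta_{t+1}$.

For $t\ge1$ the pair is good exactly when $i=2t+1$, or when $i=2t+2$ and $p'=2t$. So a pair that is not good arises exactly when $1\le p(j)\le i-3$.

Any remaining root has the form $\varphi=\varepsilon_i-\varepsilon_j$ and is smaller than $\varepsilon_k+\varepsilon_j$ for all $k<i$. If $i$ is even, its twin is larger, so $\varphi\notin\Sigma$. If $i=2t+1$ and $\varphi\in\Sigma$, then $\varphi^\sharp$ is $\varphi$ or $\beta_{t+1}$. Its test pairs are good, in the first case by Lemma 1.3 and in the second by taking $\psi=\varepsilon_{2t-1}+\varepsilon_j$. QED

**Corollary 4.2.** *Let $\mathfrak m$ be the nilradical of the stabilizer of a flag of subspaces of dimensions $0=a_0<a_1<\dots<a_s$. Take $a_s=n$ for $\mathfrak{sl}_n$, and take the flag isotropic in the other cases. Then $Z$ is polynomial exactly under the following conditions.*

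- *For $\mathfrak{sl}_n$: whenever $1\le k<l\le s$ and $(k,l)\ne(1,s)$, either $a_k+a_l\le n+1$ or $a_{k-1}+a_{l-1}\ge n-1$.*
- *For symplectic $\mathfrak g$: $a_k-a_{k-1}=1$ for all $k\ge2$.*
- *For orthogonal $\mathfrak g$: $a_k-a_{k-1}\le3$ for all $k\ge2$.*

**Proof.** For $\mathfrak{sl}_n$, on the matrix block $(k,l)$ one has $p=a_{k-1}$ and $q=n-a_l$. The largest values of $i$ and $j$ there are $a_k$ and $n-a_{l-1}$.

In the other cases, the inequalities of Theorem 4.1 can hold only if $a_{k-1}<i\le j\le a_k$ for some $k$. (In type $D$, apply the diagram symmetry first if necessary.) Then $p(j)=a_{k-1}$, and the conditions follow. QED

**4.2.** Let $\mathfrak g$ be exceptional. Let $\theta$ be the highest root, $\alpha$ the simple root in $E(\theta)$, and $\gamma_1$ the child of $\theta$.

The test pairs whose second entry is not $\alpha$ are the test pairs of the ideal $\mathfrak m(\gamma_1)$ in $\mathfrak g(\gamma_1)$, and goodness has the same meaning for both ideals. So only the pairs $(\varphi,\alpha)$ are new.

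By the proof of Lemma 1.4, such a pair is good exactly when $s_\alpha$ carries some $\psi\in\Phi$ to the twin of $s_\alpha\varphi$. Explicitly, the condition is
$$\begin{cases}\theta-\alpha-\varphi\in\Phi,&\text{if }\langle\varphi,\alpha\rangle<0,\\ \langle\hat\varphi,\alpha\rangle<0\ \text{ and }\ \hat\varphi+\alpha-\varphi\in\Phi,&\text{if }\langle\varphi,\alpha\rangle=0.\end{cases}\tag{4.1}$$

**Theorem 4.3.** *In type $G_2$, $Z$ is polynomial for every ad-nilpotent ideal. In type $F_4$ it fails to be polynomial exactly when $\Phi$ contains $\alpha_2$ and $\alpha_3+\alpha_4$ but not $\alpha_3$.*

**Proof.** Type $G_2$ follows from Lemma 1.3.

In type $F_4$, the stated condition is that of Theorem 4.1 for $\mathfrak g(\gamma_1)$, which has type $C_3$. It remains to see that every test pair $(\varphi,\alpha)$ is good. For $\varphi=\gamma_1$ this is Lemma 1.3. Otherwise the description of $\Sigma$ in type $C$ gives $\alpha_2\le\varphi\le\alpha_2+2\alpha_3+\alpha_4$. Then $\langle\varphi,\alpha\rangle<0$ and $\theta-\alpha-\varphi>\varphi$, so (4.1) holds. QED

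For an arbitrary ideal in type $E$, one applies (4.1) once or twice and then Theorem 4.1. We record the result for parabolic nilradicals. Simple roots are denoted by their Bourbaki indices, and $D=\{2,3,4,5\}$.

**Theorem 4.4.** *Let $\mathfrak m$ be the nilradical of the parabolic subalgebra whose Levi factor has simple roots $I\subsetneq\Pi$.*

- *In type $E_8$, $Z$ is polynomial exactly when every connected component of $I$ either has at most two nodes, or contains $D$ and differs from $\{2,3,4,5,6\}$.*
- *In type $E_7$ the same rule holds, except that the components $\{5,6,7\}$, $\{4,5,6,7\}$ and $\{2,4,5,6,7\}$ are also allowed.*
- *In type $E_6$, $Z$ fails to be polynomial exactly when $\{3,4,5\}\not\subset I$ and one of the following holds: $I$ contains $\{2,3,4\}$ or $\{2,4,5\}$; or $\{1,6\}\not\subset I$ and $I$ contains one of $\{1,3\}$, $\{3,5\}$, $\{5,6\}$.*

**Proof.** For $\beta\in\mathcal B\cap\Phi$, the center of $\mathfrak m(\beta)$ is spanned by the root vectors of $\mathfrak g(\beta)$ whose roots are congruent to $\beta$ modulo $\mathbb ZI$. So for $\varphi\in\Sigma$ one has $\varphi\equiv\hat\varphi$, and $\varphi^\sharp$ is the largest cascade root congruent to $\varphi$.

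For a test pair $(\varphi,\alpha)$ we have $\varphi\not\equiv\theta$, so the first condition in (4.1) always holds. The second holds exactly when $\langle\hat\varphi,\alpha\rangle<0$ and $\alpha\notin I$. Thus the pair fails to be good exactly when $\hat\varphi\perp\alpha$, or when $\alpha\in I$ and $\varphi\perp\alpha$.

By Lemma 1.3, failure requires $\varphi^\sharp$ to be one of the roots $\gamma_1,\gamma_2$ in the table of §3.2. Inspecting the roots congruent to these two shows that failure occurs precisely in the following cases.

- $E_6$: $D\not\subset I$, and $I$ contains $\{2,3,4\}$ or $\{2,4,5\}$.
- $E_7$: $I=\{2,3,4,5,6\}$; or $D\not\subset I$ and $I$ contains $\{1,3,4\}$, $\{2,3,4\}$ or $\{3,4,5\}$.
- $E_8$: $D\not\subset I$, and $I$ contains $\{5,6,7\}$ or $\{6,7,8\}$.

To these we must add the failures for $\mathfrak m(\gamma_1)$. Corollary 4.2 gives them in the two classical cases.

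- $A_5\subset E_6$: neither $\{1,6\}$ nor $\{3,4,5\}$ lies in $I$, and $I$ contains $\{1,3\}$, $\{3,5\}$ or $\{5,6\}$.
- $D_6\subset E_7$: neither $D$ nor $\{5,6,7\}$ lies in $I$, and $I$ contains $\{2,4,5\}$, $\{3,4,5\}$ or $\{4,5,6\}$.

Combining the lists proves the assertions for $E_6$ and $E_7$. The assertion for $E_8$ then follows from that for $E_7$. QED
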